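\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Move}{\texttt{Move}}
\newcommand{\Halve}{\texttt{Halve}}

\title{Sampling Perfect Matchings with Exact Marginals in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of drawing a random perfect matching in which every edge appears with a prescribed probability.
In a $d$-regular bipartite graph with $n$ vertices per side, some perfect matching can be found in $O(n\log n)$ time, but the known ways of giving every edge probability $1/d$ read all $nd$ edges.
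We show how to achieve these marginals exactly in $O(n\log n\log d)$ expected time.
Likewise, for any $n\times n$ doubly stochastic matrix whose rows can be sampled and whose entries can be queried, we draw a permutation matrix with exactly that expectation in $O(n\log^2 n)$ expected time.
Both results extend to bipartite $b$-matchings and network flows, where the time per sample is governed by the total fractional weight and not by the number of edges.
Our main tool is a local sampler for cycle decompositions.
Given random-walk access to a circulation on $n$ vertices, it returns, in $O(\log n)$ expected time, vertex-disjoint cycles whose expectation is a fixed multiple of the circulation.
No expansion or mixing assumption is needed.
The sampler yields a Markov chain on matchings whose mean converges linearly to any chosen target, and a single away step, as in the Frank--Wolfe method, removes the remaining error.
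\end{abstract}

\section{Introduction}

The Birkhoff--von Neumann theorem states that every doubly stochastic matrix is the expectation of a random permutation matrix~\citep{birkhoff}.
This is how a fractional assignment is implemented as a lottery~\citep{budish}, how a rate matrix is turned into a switch schedule~\citep{chang}, and how fractional matchings are rounded in approximation algorithms~\citep{gandhi}.
These applications often need only one draw from the distribution.
A draw has $n$ edges, while the input has $m$ nonzero entries, and $m$ can be as large as $n^2$.

If any perfect matching in the support will do, most of the input can be left unread.
Goel, Kapralov, and Khanna~\citep{gkk} find a perfect matching in a regular bipartite graph in $O(n\log n)$ expected time, using random walks to find augmenting paths.
Their algorithm erases the loops of each walk, and it comes with no guarantee on the distribution of its output.
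The algorithms that do preserve marginals process every edge.
One can color the edges and pick a random color~\citep{cos}, compute a full decomposition~\citep{gkk}, or cancel fractional cycles at random~\citep{gandhi,kp}.
This raises the question of whether exact marginals can also be had in time nearly linear in the size of the output.

We answer this question affirmatively, for every regular bipartite graph and every doubly stochastic matrix.
To the best of our knowledge, no algorithm with $o(m)$ running time was previously known for this task.
Table~\ref{tab:comparison} compares our bounds with earlier ones.

\subsection{Contributions}

Our sampling results are summarized by the following two informal theorems.

\begin{theorem}[Informal; full version in Theorem~\ref{thm:regular}]
In a $d$-regular bipartite graph given by adjacency arrays, a perfect matching that contains each edge with probability exactly $1/d$ can be sampled in $O(n\log n\log d)$ expected time.
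\end{theorem}

\begin{theorem}[Informal; full version in Theorem~\ref{thm:main} and Corollaries~\ref{cor:matrix} and~\ref{cor:flow}]
Given sampling access to a doubly stochastic matrix, a permutation matrix with exactly that expectation can be sampled in $O(n\log^2n)$ expected time.
More generally, a fractional bipartite $b$-matching of total weight $W$ can be rounded without bias in $O(W\log n\log m)$ expected time, and a similar bound holds for flows.
\end{theorem}

The difference between a fractional matching and an integral one is a circulation in the residual graph.
Suppose that we can sample disjoint cycles whose expectation is proportional to this circulation.
Flipping them then moves the matching, in expectation, straight toward the target.
The difficulty is the cost of a sample.
A walk that is run until it returns to its starting point can take $n$ steps on average, even when it yields only a short cycle, and we need about $n\log n$ samples.

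Our main technical result, Theorem~\ref{thm:cycles}, reduces this cost to $O(\log n)$.
We eliminate the vertices in a random order.
Eliminating a vertex splices together the paths that enter and leave it, and each splice releases a closed walk that visits no vertex more than twice.
The released walks account for the whole circulation.
Those released when $k$ vertices remain can be sampled directly, without performing any elimination, in $O(n/k)$ steps on average.

The resulting chain approaches the target geometrically but never reaches it.
Its remaining error, however, is a known multiple of the difference between the starting matching and the target.
We therefore move the target slightly away from the starting matching, so that the error cancels after logarithmically many rounds.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
\bf Algorithm & \bf Input & \bf Preprocessing & \bf Time per sample & \bf Marginals\\
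\midrule
Random walks~\citep{gkk} & $d$-regular & none & $O(n\log n)$ & no guarantee\\
Edge coloring~\citep{cos} & $d$-regular & $O(nd\log d)$ & $O(n)$ & exact\\
This paper & $d$-regular & none & $O(n\log n\log d)$ & exact\\
\midrule
Full decomposition~\citep{gkk} & matrix & $O(mn\log^2 n)$ & $O(n)$ & exact\\
Cycle canceling~\citep{kp} & matrix & none & $O(m\log(2n^2/m))$ & exact\\
This paper & matrix & $O(m)$ & $O(n\log^2 n)$ & exact\\
\bottomrule
\end{tabular}
\caption{Expected running times for sampling a perfect matching. For matrices, our preprocessing only builds row samplers, and it is unnecessary when these are given.}
\label{tab:comparison}
\end{table}

\subsection{Related Work}

\paragraph{Matchings from random walks.}
The closest earlier work is that of Goel, Kapralov, and Khanna~\citep{gkk}.
From it we take the idea of walking in a balanced residual graph and bounding the length of the walk by a return time.
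Related walks have been used to round maximum flows~\citep{lrs,madry} and to find nearly perfect matchings in regular graphs that need not be bipartite~\citep{assadi,danihayes}.
These algorithms do not produce perfect matchings with prescribed marginals.

\paragraph{Unbiased rounding.}
Gandhi, Khuller, Parthasarathy, and Srinivasan~\citep{gandhi} round bipartite fractional solutions while preserving marginals and degrees.
They also obtain negative correlation at each vertex, which we do not claim.
Kang and Payor~\citep{kp} give a nearly linear-time algorithm for unbiased flow rounding.
Niazadeh, Paes Leme, and Schneider~\citep{nps} obtain exact marginals when each entry is available only as a biased coin.
That model allows no entry queries and differs from ours.

\paragraph{Cycles of Markov chains.}
It is classical that the loops erased from a stationary trajectory decompose the stationary flow into cycles~\citep{qian,kalpazidou}.
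We use a different decomposition, chosen so that it can be sampled locally.
Eliminating vertices in random order is a familiar device in Laplacian solvers~\citep{ks}.
We separate a closed walk into two families of cycles by the Euler partition technique~\citep{gabow}.

\paragraph{Away steps.}
Moving away from a vertex of a polytope was introduced by Wolfe~\citep{wolfe} to speed up the Frank--Wolfe method.
For polytopes in standard form, the feasibility of such steps can be read off from the coordinates~\citep{gm}.
We use one away step to cancel a bias exactly.

\section{Notation and Preliminaries}

Logarithms are to base two, and $H_n=\sum_{k=1}^n1/k$.
Arithmetic operations, drawing a uniform integer, and flipping a coin of a computed bias take unit time.
Dictionaries are hash tables with constant expected time per operation.
For regular graphs, all probabilities that we use are ratios of $O(\log n)$-bit integers.

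\subsection{Fractional Matchings}

Let $G$ be a bipartite multigraph with vertex set $V$ and edge set $E$, and let $\delta(v)$ be the set of edges at $v$.
Given integers $b_v\ge1$, define
\[
\cP=\Big\{x\in[0,1]^E:\ \sum_{e\in\delta(v)}x_e=b_v\text{ for all }v\in V\Big\}.
\]
All points of $\cP$ have the same total weight $W=\sum_e x_e$, and $|V|/2\le W\le|E|$.
We identify an integral point $z\in\cP$ with its set of $W$ edges.
Perfect matchings are the case $b\equiv1$.

\begin{definition}[Sampling access]
We have \emph{sampling access} to $x\in\cP$ if we know $b$ and $|E|$ and can do the following in constant expected time:
(i) given a left vertex $u$, draw an edge $e\in\delta(u)$ with probability $x_e/b_u$, and learn its endpoints;
(ii) given an edge $e$, evaluate $x_e$.
\end{definition}

For a $d$-regular graph and $x\equiv1/d$, adjacency arrays provide sampling access.
For an explicit vector $x$, alias tables provide it after $O(|E|)$ preprocessing~\citep{vose}.

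\subsection{Circulations and Walks}

A \emph{circulation} on a directed multigraph $(V,A)$, with loops allowed, is a vector $g\in\R^A_{\ge0}$ such that the weight entering each vertex $v$ equals the weight $D_v$ leaving it.
We assume $D_v>0$ for all $v$ and write $D=\sum_vD_v$.
A \emph{step} of the random walk leaves $v$ along the arc $e$ with probability $g_e/D_v$.
The measure $(D_v)$ is stationary and positive, so every vertex is recurrent.

For a walk $\omega$, the vector $\chi(\omega)\in\mathbb Z^A$ counts how often each arc is traversed.
We use the same notation for families of cycles.
A walk with at least one arc is \emph{proper} if no interior vertex equals an endpoint.
It is \emph{simple} if, in addition, its interior vertices are distinct.
A simple walk is a path, or a cycle if its endpoints coincide.

For $s\in S\subseteq V$, an \emph{$S$-segment from $s$} is the random walk from $s$, stopped at the first positive time at which it is in $S$.
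Segments are proper.
Let $P_S(s,r)$ be the probability that the segment ends at $r$, and let $\tau_S(s)$ be its expected length.
The next lemma is standard, and its second part is Kac's formula~\citep{kac}.
We include a proof in Appendix~\ref{app:cycles}.

\begin{lemma}\label{lem:kac}
For every nonempty $S\subseteq V$ and every $r\in S$,
\[
\sum_{s\in S}D_sP_S(s,r)=D_r
\qquad\text{and}\qquad
\sum_{s\in S}D_s\tau_S(s)\le D.
\]
\end{lemma}

\section{Sampling Cycles from a Circulation}

In this section we present the cycle sampler.
The proofs are deferred to Appendices~\ref{app:cycles} and~\ref{app:time}.

\begin{theorem}\label{thm:cycles}
Let $g$ be a circulation on $n\ge2$ vertices.
Algorithm~\ref{alg:cycles} returns a possibly empty family $C$ of vertex-disjoint directed cycles such that
\[
\E\,\chi(C)=\frac{g}{2D}.
\]
It draws one vertex with probability proportional to $D_v$ and takes at most $2H_n$ steps of the random walk in expectation.
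Its remaining work takes $O(\log n)$ expected time.
\end{theorem}

We first define how two walks are spliced.
Let $\alpha$ be a simple walk from $s$ to $r$ and $\beta$ a simple walk from $r$ to $t$.
Assume that $r\notin\{s,t\}$ and that neither $s$ nor $t$ is interior to either walk; we allow $s=t$.
Let $c$ be the first vertex of $\alpha$, not counting its start, that occurs on $\beta$, not counting its end.
Such a vertex exists because $r$ qualifies.
Define two walks:
\begin{itemize}
\item $J(\alpha,\beta)$ follows $\alpha$ from $s$ to $c$ and then $\beta$ from $c$ to $t$;
\item $K(\alpha,\beta)$ follows $\alpha$ from $c$ to $r$ and then $\beta$ from $r$ to $c$. It is empty if $c=r$.
\end{itemize}
By the choice of $c$, the walk $J(\alpha,\beta)$ is simple.
The walk $K(\alpha,\beta)$ is closed and leaves each vertex at most twice.
Moreover,
\begin{equation}\label{eq:splice}
\chi(\alpha)+\chi(\beta)=\chi(J(\alpha,\beta))+\chi(K(\alpha,\beta)).
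\end{equation}

\begin{definition}[Reduced walk]
Fix a ranking $\pi$, that is, a bijection from $V$ to $\{1,\dots,n\}$, and let $\omega$ be a proper walk.
If $\omega$ has one arc, then $\red(\omega)=\omega$.
Otherwise, let $r$ be its interior vertex of least rank.
Let $\omega^-$ be the part of $\omega$ up to the first visit to $r$, and let $\omega^+$ be the part from the last visit to $r$ onward.
Then
\[
\red(\omega)=J\big(\red(\omega^-),\red(\omega^+)\big).
\]
\end{definition}

By induction, $\red(\omega)$ is a simple walk with the same endpoints as $\omega$, and its interior vertices are interior to $\omega$.
It depends on $\pi$ only through the relative order of the interior vertices of $\omega$.

\begin{lemma}\label{lem:time}
For a proper walk $\omega$ of length $L$, the walk $\red(\omega)$ can be computed in $O(L)$ expected time.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $Z$ be a closed walk that leaves each vertex at most twice.
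In expected time linear in its length, one can find two families $C_1,C_2$, each consisting of vertex-disjoint cycles, with $\chi(Z)=\chi(C_1)+\chi(C_2)$.
\end{lemma}

\begin{algo}[Cycle sampler]\label{alg:cycles}\leavevmode
\begin{enumerate}
\item Draw a vertex $s$ with probability $D_s/D$, and independently a uniformly random ranking $\pi$.
Let $S=\{v:\pi(v)\le\pi(s)\}$.
The rank of a vertex is drawn only when that vertex is first visited.
\item Draw an $S$-segment $\alpha$ from $s$, and let $r$ be its last vertex.
\item If $r=s$, let $Z=\red(\alpha)$.
\item If $r\ne s$, draw independent $S$-segments from $r$ until one of them, $\beta$, does not end at $r$.
Let $Z=K(\red(\alpha),\red(\beta))$.
\item Split $Z$ into $C_1$ and $C_2$ by Lemma~\ref{lem:split}, and return each with probability $1/2$.
\end{enumerate}
\end{algo}

Line 4 can be slow when $r$ lies in a region that the walk rarely leaves.
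In a circulation, such a region is entered equally rarely, and the two effects cancel in expectation.
This is why the theorem needs no mixing assumption.

\section{Exact Rounding via Halving and an Away Step}

We now use the cycle sampler to round points of $\cP$.
In this section $n=|V|$ and $m=|E|$, unless stated otherwise.
The proofs are deferred to Appendix~\ref{app:rounding}.

Let $y\in\cP$ be a target and let $z\in\cP$ be integral.
The \emph{residual circulation} $g^{y,z}$ on $V$ has the following arcs:
\begin{itemize}
\item for each edge $e\notin z$, an arc from its left end to its right end, of weight $y_e$;
\item for each edge $e\in z$, an arc from its right end to its left end, of weight $1-y_e$;
\item for each vertex $v$, a loop of weight $\sum_{e\in\delta(v)\cap z}y_e$.
\end{itemize}

\begin{algo}[Moving toward a target]\label{alg:halve}\leavevmode
\begin{itemize}
\item $\Move(z,y)$: Run Algorithm~\ref{alg:cycles} on $g^{y,z}$.
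For each returned arc that is not a loop, replace the corresponding coordinate $z_e$ by $1-z_e$.
\item $\Halve(z,y)$: Repeat the following.
With probability $1/(4W+1)$, stop and return $z$.
Otherwise, apply $\Move(z,y)$.
\end{itemize}
\end{algo}

\begin{lemma}\label{lem:halve}
Given an integral $z\in\cP$ and sampling access to $y\in\cP$, the procedure $\Halve$ returns an integral $z'\in\cP$ with $\E z'=(z+y)/2$ in $O(W\log n)$ expected time.
\end{lemma}

After $j$ calls to $\Halve$ the mean is $2^{-j}z+(1-2^{-j})y$.
We can make this equal to $x$ by choosing $y$ appropriately, provided that the required $y$ lies in $\cP$.

\begin{definition}[Admissible start]
An integral $z\in\cP$ is \emph{$\theta$-admissible} for $x\in\cP$ if $x_e\ge\theta$ for all $e\in z$ and $x_e\le1-\theta$ for all $e\notin z$.
\end{definition}

\begin{lemma}[Away step]\label{lem:away}
Let $\theta=2^{-j}$ for an integer $j\ge1$, and let $z^0$ be $\theta$-admissible for $x$.
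Then
\[
y=\frac{x-\theta z^0}{1-\theta}
\]
belongs to $\cP$, and sampling access to $x$ provides sampling access to $y$.
Starting from $z^0$, $j$ successive calls to $\Halve(\cdot,y)$ return an integral point of $\cP$ with expectation exactly $x$.
\end{lemma}

The same procedure $\Halve$ also finds an admissible start.

\begin{algo}[Exact rounding]\label{alg:round}
Let $j=\lceil\log(8m)\rceil$ and $\theta=2^{-j}$.
\begin{enumerate}
\item List each vertex $v$ exactly $b_v$ times on its side of the graph, and join the $i$th left entry to the $i$th right entry by a new edge.
Extend $x$ by zero on these $W$ artificial edges, and let $z$ be the set of artificial edges.
\item Apply $\Halve(\cdot,x)$ to $z$ a total of $j$ times.
Repeat this line until $z$ is $\theta$-admissible for $x$.
\item Let $y=(x-\theta z)/(1-\theta)$.
Keeping $y$ fixed, apply $\Halve(\cdot,y)$ to $z$ a total of $j$ times, and return the result.
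\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Suppose that we have sampling access to $x\in\cP$ and know the number $h$ of edges with $x_e>1-\theta$, where $\theta=2^{-\lceil\log(8m)\rceil}$.
Algorithm~\ref{alg:round} returns an integral $z\in\cP$ with $\E z=x$ in $O(W\log n\log(2m))$ expected time.
When $b\equiv1$, the number $h$ is not needed.
\end{theorem}

\subsection{Regular Graphs, Matrices, and Flows}

In a regular graph every perfect matching is an admissible start, and fewer halvings suffice.

\begin{theorem}\label{thm:regular}
Let $G$ be a $d$-regular bipartite graph with $n$ vertices per side and $d\ge2$, given by adjacency arrays.
A perfect matching that contains each edge with probability exactly $1/d$ can be sampled in $O(n\log n\log d)$ expected time.
For $\varepsilon\in(0,1/2]$, a perfect matching that contains each edge with probability at least $(1-\varepsilon)/d$ can be sampled in $O(n\log n\log(1/\varepsilon))$ expected time.
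\end{theorem}

\begin{corollary}\label{cor:matrix}
Given sampling access to an $n\times n$ doubly stochastic matrix $X$, a permutation matrix with expectation exactly $X$ can be sampled in $O(n\log^2n)$ expected time.
If $X$ is given explicitly and has $m$ nonzero entries, $k$ independent samples take $O(m+kn\log^2 n)$ expected time.
\end{corollary}

The bound in Corollary~\ref{cor:matrix} does not depend on the size of the smallest entry of $X$.

\begin{corollary}\label{cor:flow}
Consider a graph with $n$ vertices and $m$ edges, and a vector $x\in\R^E_{\ge0}$ whose fractional parts sum to $F$.
In each setting below, after $O(m+n)$ preprocessing, one can sample a vector $z$ with $z_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ and $\E z=x$ in
$O((F+n)\log n\log(m+n))$
expected time.
The output lists the edges that are rounded up.
\begin{enumerate}
\item[(a)] The graph is directed, and the net outflow of $x$ at every vertex is an integer. Then $z$ has the same net outflows.
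\item[(b)] The graph is bipartite. Then the degree of each vertex under $z$ is the floor or the ceiling of its degree under $x$.
\end{enumerate}
\end{corollary}

\section{Conclusions}

We showed that a perfect matching with exactly prescribed marginals can be sampled in time nearly linear in its own size.
For regular graphs, exactness costs a factor of $O(\log d)$ over the algorithm of~\citep{gkk}.
We do not know whether this factor is necessary.
Our running times hold in expectation.
It would be interesting to obtain strong tail bounds, and to combine sublinear running time with negative correlation.

\appendix

\section{Cycle Sampler Proofs}\label{app:cycles}

\begin{proof}[Proof of Lemma~\ref{lem:kac}]
The reversed walk moves from $v$ backward along an entering arc $e$ with probability $g_e/D_v$.
It also has $(D_v)$ as a stationary measure, so all of its states are recurrent.
For a walk $\omega$ from $s$ to $v$, multiplying the step probabilities gives
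\[
D_s\Pr[\text{the walk from $s$ begins with $\omega$}]
=D_v\Pr[\text{the reversed walk from $v$ begins by retracing $\omega$}].
\]
Sum this over all walks of positive length that start in $S$, end at $v$, and have no interior vertex in $S$.
Let $N_s(v)$ be the number of visits to $v$, at positive times, by an $S$-segment from $s$.
We obtain
\[
\sum_{s\in S}D_s\,\E N_s(v)=D_v\Pr[\text{the reversed walk from $v$ visits $S$ at a positive time}].
\]
For $v=r\in S$, we have $\E N_s(r)=P_S(s,r)$, and the probability on the right is one by recurrence.
This is the first claim.
Summing over all $v$ gives the second claim, since $\sum_v\E N_s(v)=\tau_S(s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Form a bipartite multigraph with vertices $v^+$ and $v^-$ for each vertex $v$ of $Z$.
Add an edge $u^+v^-$ for each traversal of an arc from $u$ to $v$.
Since $Z$ is closed, $v^+$ and $v^-$ have the same degree, which is one or two.
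If it is one, add a dummy edge $v^+v^-$.

The result is $2$-regular and bipartite, so coloring each of its cycles alternately splits it into two perfect matchings.
Each matching describes a permutation of the vertices of $Z$, in which dummy edges are fixed points.
Discarding the dummy edges leaves two families of vertex-disjoint cycles that together use every traversal once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
For a ranking $\pi$, write $S_k=\{v:\pi(v)\le k\}$, and let $r_k$ be the vertex of rank $k$.
For $s\in S$, let $\alpha_{S,s}$ and $Z_{S,s}$ be the random walks produced by lines 2--4 of the algorithm.
Their joint law depends on $\pi$ only through $S$ and the relative order of $V\setminus S$.
Below, $\E_\pi$ averages over a uniform ranking, and $\E$ applied to these walks averages over their steps.

For $s\in S$, put $\rho_S(s)=1-P_S(s,s)$.
Lemma~\ref{lem:kac} gives
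\begin{equation}\label{eq:balance}
\sum_{s\in S\setminus\{r\}}D_sP_S(s,r)=D_r\,\rho_S(r)\qquad(r\in S).
\end{equation}
In particular, line 4 is almost surely reached only when $\rho_S(r)>0$, so it terminates.

\emph{The law of line 1.}
Fix a set $S$ of size $k$ and a vertex $s\in S$.
Line 1 produces this pair with probability
\[
\frac{D_s}{D}\cdot\frac1n\binom{n-1}{k-1}^{-1}=\frac{D_s}{D}\cdot\frac1k\binom nk^{-1}.
\]
Given the pair, the order of $V\setminus S$ is uniform.
Hence, for any nonnegative function $\varphi(S,s)$, which may also depend on that order, the mean of $\varphi$ under line 1 is
\begin{equation}\label{eq:law}
\frac1D\sum_{k=1}^n\frac1k\,\E_\pi\sum_{s\in S_k}D_s\,\varphi(S_k,s).
\end{equation}

\emph{Eliminating one vertex.}
Fix $\pi$ and define
\[
\Lambda_k=\sum_{s\in S_k}D_s\,\E\,\chi\big(\red(\alpha_{S_k,s})\big).
\]
Then $\Lambda_0=0$.
Also $\Lambda_n=g$, because a $V$-segment is a single step.
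We claim that
\begin{equation}\label{eq:telescope}
\Lambda_k-\Lambda_{k-1}=\sum_{s\in S_k}D_s\,\E\big[\chi(Z_{S_k,s})\,\one\{\alpha_{S_k,s}\text{ ends at }r_k\}\big].
\end{equation}

Write $S=S_k$ and $r=r_k$.
An $S_{k-1}$-segment $\omega$ from $s\in S_{k-1}$ begins with an $S$-segment $\alpha$.
If $\alpha$ does not end at $r$, then $\omega=\alpha$.
Otherwise, $\omega$ continues with independent $S$-segments from $r$, up to and including the first one, $\beta$, that does not end at $r$.
In this case $r$ is the interior vertex of $\omega$ of least rank, $\omega^-=\alpha$, and $\omega^+=\beta$.
The pair $(\alpha,\beta)$ is generated exactly as in lines 2 and 4.
By~\eqref{eq:splice}, in both cases
\[
\chi(\red(\omega))=\chi(\red(\alpha))+\one\{\alpha\text{ ends at }r\}\big(\chi(\red(\beta))-\chi(Z_{S,s})\big).
\]

Multiply by $D_s$, take expectations, and sum over $s\in S_{k-1}$.
Whenever $\beta$ is present, it has the law of $\alpha_{S,r}$ conditioned on not ending at $r$, whatever the value of $s$.
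By~\eqref{eq:balance}, the terms involving $\beta$ have total weight $D_r\rho_S(r)$.
They therefore sum to
\[
D_r\,\E\big[\chi(\red(\alpha_{S,r}))\,\one\{\alpha_{S,r}\text{ does not end at }r\}\big].
\]
This also holds when $\rho_S(r)=0$, since both quantities are then zero.
Subtracting the resulting expression for $\Lambda_{k-1}$ from $\Lambda_k$ leaves
\[
D_r\,\E\big[\chi(\red(\alpha_{S,r}))\,\one\{\alpha_{S,r}\text{ ends at }r\}\big]
+\sum_{s\in S_{k-1}}D_s\,\E\big[\chi(Z_{S,s})\,\one\{\alpha_{S,s}\text{ ends at }r\}\big].
\]
When $\alpha_{S,r}$ ends at $r$, line 3 sets $Z_{S,r}=\red(\alpha_{S,r})$.
This proves~\eqref{eq:telescope}.

\emph{The expectation of the output.}
Condition on $S_k$ and on the order of $V\setminus S_k$.
Then $r_k$ is uniform in $S_k$, and the joint law of $\alpha_{S_k,s}$ and $Z_{S_k,s}$ does not depend on it.
Averaging~\eqref{eq:telescope} therefore gives
\[
\E_\pi[\Lambda_k-\Lambda_{k-1}]=\frac1k\,\E_\pi\sum_{s\in S_k}D_s\,\E\,\chi(Z_{S_k,s}).
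\]
By~\eqref{eq:law}, the walk $Z$ of the algorithm satisfies
\[
\E\,\chi(Z)=\frac1D\,\E_\pi[\Lambda_n-\Lambda_0]=\frac gD.
\]
In line 3 the walk $Z$ is a cycle, and in line 4 it is a closed walk that leaves each vertex at most twice.
So Lemma~\ref{lem:split} applies, and line 5 gives $\E\,\chi(C)=g/(2D)$.

\emph{The running time.}
Let $\ell(S,s)$ be the expected number of steps taken in lines 2--4.
By Wald's identity, line 4 started at $r$ takes $\tau_S(r)/\rho_S(r)$ steps in expectation.
Using~\eqref{eq:balance} and Lemma~\ref{lem:kac},
\[
\sum_{s\in S}D_s\,\ell(S,s)
=\sum_{s\in S}D_s\tau_S(s)+\sum_{r\in S:\,\rho_S(r)>0}D_r\rho_S(r)\frac{\tau_S(r)}{\rho_S(r)}
\le2D.
\]
By~\eqref{eq:law}, the expected number of steps is at most $\sum_{k=1}^n2/k=2H_n$.

A newly visited vertex receives a uniformly random unused rank.
This takes constant expected time with a Fisher--Yates shuffle whose modified entries are kept in a dictionary.
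The walk $K$ is found in linear time by marking the vertices of $\red(\beta)$ and scanning $\red(\alpha)$.
By Lemmas~\ref{lem:time} and~\ref{lem:split}, the remaining work is also linear in the number of steps.
\end{proof}

\section{Reducing a Walk in Linear Time}\label{app:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Store the interior positions of $\omega$ in a linked list, each with the arc that enters it.
The last arc is stored separately.
If positions $i<j$ hold the same vertex, deleting the positions in $(i,j]$ erases the closed walk between them.
We proceed in two stages.

\emph{Stage 1: the discarded loops.}
We first run the recursion defining $\red$ with concatenation in place of $J$.
Scan the positions from left to right, maintaining a stack.
On reading a vertex $v$, pop all positions whose vertex has a larger rank than $v$.
If the top of the stack now holds $v$, delete all positions after that one, up to and including the current position.
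Otherwise, push the current position.

To check this, let $r$ be the interior vertex of least rank.
Its first visit empties the stack and is never popped.
Each later visit deletes everything since that first visit.
The parts before the first visit and after the last visit are processed as they would be on their own.
The claim follows by induction, and the scan takes linear time.

The surviving positions are the nodes of the recursion tree.
This is a binary tree, ordered from left to right, in which every node has a strictly smaller rank than all its descendants.
It is thus the Cartesian tree of the sequence of surviving ranks, and a second stack scan builds it in linear time.
After linear preprocessing, lowest common ancestors in this tree can be found in constant time~\citep{ht}.

\emph{Stage 2: the splices.}
Call a position \emph{live} if it has not been deleted.
For each vertex, maintain a doubly linked list of its live positions.
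A \emph{repeat} is a pair $i<j$ of consecutive entries of one such list.
We file each repeat under the lowest common ancestor of $i$ and $j$.
This ancestor differs from both, because they have the same rank.

Process the nodes in postorder.
The invariant is that, just after a node is processed, the live positions in its subtree form the interior of the reduced walk for that call of the recursion.
In particular, they hold distinct vertices.
When we reach a node, the repeats filed under it whose two members are still live are therefore exactly the interior vertices shared by the two walks to be spliced.
If there is none, then $J$ is their concatenation, and nothing needs to be done.
Otherwise, choose the repeat $(i,j)$ with the least $i$, and delete the live positions in $(i,j]$.
This is exactly the splice $J$, so the invariant is maintained.

Deleting a position from the list of its vertex creates at most one new repeat, which we file in constant time.
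A processed subtree contains no two live positions with the same vertex, so no repeat that is still needed is filed under a processed node.
Thus $O(L)$ repeats are filed in total, each is examined at most once, and each position is deleted at most once.
\end{proof}

\section{Rounding Proofs}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
At a left vertex $u$, the total weight of $g^{y,z}$ leaving $u$, including the loop, is $\sum_{e\in\delta(u)}y_e=b_u$.
The total weight entering $u$ is
\[
\sum_{e\in\delta(u)\cap z}\big((1-y_e)+y_e\big)=b_u.
\]
At a right vertex, the same two computations apply with entering and leaving exchanged.
Hence $g^{y,z}$ is a circulation with $D_v=b_v$ and $D=2W$.

We keep $z$ in a dictionary, and each right vertex keeps an array of its edges in $z$.
At a left vertex $u$, a step draws $e\in\delta(u)$ with probability $y_e/b_u$.
It crosses $e$ if $e\notin z$ and takes the loop otherwise.
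At a right vertex $v$, a step draws $e$ uniformly from $\delta(v)\cap z$.
It crosses $e$ with probability $1-y_e$ and takes the loop otherwise.
The starting vertex is a uniform entry of a list that contains each $v$ exactly $b_v$ times.
All these operations take constant expected time after $O(W)$ initialization.

The returned cycles are vertex-disjoint, and those that are not loops alternate between edges outside $z$ and edges in $z$.
Flipping them preserves all degrees and keeps $z$ in $\{0,1\}^E$.
The data structures are updated in constant expected time per flipped edge.
By Theorem~\ref{thm:cycles}, one call to $\Move$ thus takes $O(\log n)$ expected time, whatever the current $z$.
It adds an edge $e\notin z$ with probability $y_e/(4W)$, and it removes an edge $e\in z$ with probability $(1-y_e)/(4W)$.
Its result $z^+$ therefore satisfies
\[
\E[z^+-y\mid z]=\Big(1-\frac1{4W}\Big)(z-y).
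\]

The number $T$ of calls to $\Move$ is independent of their outcomes.
It has mean $4W$, and $\Pr[T=t]=\frac1{4W+1}\big(\frac{4W}{4W+1}\big)^t$ for $t\ge0$.
Consequently,
\[
\E[z'-y]=\frac1{4W+1}\sum_{t\ge0}\Big(\frac{4W-1}{4W+1}\Big)^t(z-y)=\frac12(z-y),
\]
and the expected running time is $O(W\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:away}]
The vector $y$ is an affine combination of $x$ and $z^0$, so it satisfies the degree equations.
For $e\in z^0$ we have $\theta\le x_e\le1$, and so $y_e=(x_e-\theta)/(1-\theta)\in[0,1]$.
For $e\notin z^0$ we have $0\le x_e\le1-\theta$, and so $y_e=x_e/(1-\theta)\in[0,1]$.
Hence $y\in\cP$.

A stored copy of $z^0$ lets us evaluate $y_e$.
To sample at a left vertex $u$, draw $e$ with probability $x_e/b_u$, accept it with probability $1-\theta z^0_e/x_e$, and repeat upon rejection.
One trial accepts the edge $e$ with probability $(1-\theta)y_e/b_u$.
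The accepted edge therefore has the required law, and each trial succeeds with probability $1-\theta\ge1/2$.

By Lemma~\ref{lem:halve} and induction, the mean after $j$ calls is $\theta z^0+(1-\theta)y=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in the graph with the artificial edges, which has $m+W\le2m$ edges.
Sampling access extends to this graph, and line 1 takes $O(W)$ time.

Consider one execution of line 2, starting from any integral $z$ and ending at $z'$.
By Lemma~\ref{lem:halve}, $\E z'=\theta z+(1-\theta)x$.
If $x_e<\theta$, then $\Pr[z'_e=1]\le2\theta$.
If $x_e>1-\theta$, then $\Pr[z'_e=0]\le2\theta$.
These are the only ways in which admissibility can fail.
By a union bound, it fails with probability at most $4m\theta\le1/2$.
So line 2 is executed at most twice in expectation.

Admissibility can be tested in $O(W)$ expected time.
We check that every edge of $z$ has $x_e\ge\theta$, and that exactly $h$ edges of $z$ have $x_e>1-\theta$.
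When $b\equiv1$, the first check suffices.
Indeed, every edge outside $z$ then shares its left endpoint with an edge of $z$ of weight at least $\theta$, and so has weight at most $1-\theta$.

Conditioned on the admissible point found in line 2, the output has expectation $x$ by Lemma~\ref{lem:away}.
The artificial edges have expectation zero, so almost surely none of them is in the output.
The expected number of calls to $\Halve$ is at most $3j=O(\log(2m))$.
Each takes $O(W\log n)$ expected time given the past, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Theorem~1 of~\citep{gkk}, a perfect matching $z^0$ of a $d$-regular bipartite graph given by adjacency arrays can be found in $O(n\log n)$ expected time.
Let $x\equiv1/d$, $j=\lceil\log d\rceil$, and $\theta=2^{-j}$.
Since $d\ge2$, we have $\theta\le1/d\le1-\theta$, so $z^0$ is $\theta$-admissible.
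Lemmas~\ref{lem:halve} and~\ref{lem:away}, with $W=n$, give the first claim.

For the second claim, apply $\Halve(\cdot,x)$ to $z^0$ a total of $i=\lceil\log(1/\varepsilon)\rceil$ times.
The mean of the result is $2^{-i}z^0+(1-2^{-i})x$, which is at least $(1-\varepsilon)x$ in every coordinate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Apply Theorem~\ref{thm:main} to the complete bipartite graph on the rows and columns, with $b\equiv1$, $W=n$, and $n^2$ edges.
For an explicit matrix, build the alias tables once and use fresh randomness for each sample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Subtracting $\lfloor x\rfloor$ preserves the hypotheses, so we may assume that $x\in[0,1)^E$ and that its total weight is $F$.
In each case we construct a bipartite instance with integer degrees and discard its vertices of degree zero.
The instance has $O(n)$ vertices, $O(m+n)$ edges, and weight $O(F+n)$.
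The construction, the alias tables, and the number $h$ take $O(m+n)$ time to compute.
We then apply Theorem~\ref{thm:main} and drop the auxiliary edges.

(a) Replace each vertex $v$ by a left vertex $v^+$ and a right vertex $v^-$.
Replace each arc from $u$ to $v$ by an edge $u^+v^-$ of the same weight.
The degrees of $v^+$ and $v^-$ differ by an integer.
Hence one auxiliary edge $v^+v^-$, with weight in $[0,1)$, makes both of them integers.
Rounding preserves both degrees, and the auxiliary edge contributes equally to each.
So the net outflow at $v$ is preserved.

(b) Add one new vertex on each side.
Join each original vertex to the new vertex on the opposite side, by an auxiliary edge whose weight in $[0,1)$ raises its degree to the next integer, if it is not an integer already.
The degrees of the two new vertices are then both congruent to $-F$ modulo one.
One further auxiliary edge between them makes both integers.
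After rounding, an original vertex has degree equal to the ceiling of its fractional degree, minus one if its auxiliary edge is chosen.
If the fractional degree is an integer, that edge has weight zero and is almost surely not chosen.
\end{proof}

\end{document}
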